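\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}

\title{\bf One Smooth Point for Isotropic Gram Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
El Maazouz, Sturmfels and Sverrisd\'ottir proved that the minors of size $r+1$
of a symmetric matrix with zero $k \times k$ diagonal blocks generate a
Cohen-Macaulay prime ideal when $r \geq 2k+1$. We give a short proof,
based on one periodic matrix of zeros and ones. It uses no invariant theory,
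and it works in every characteristic other than two.
\end{abstract}

\section{Introduction}

Take three isotropic planes in $\CC^5$, each spanned by two vectors.
The Gram matrix of these six vectors is singular, and it has the shape of the matrix $X$ below:
\begin{equation}
\label{eq:intro}
X = \begin{bmatrix}
0 & 0 & x_{13} & x_{14} & x_{15} & x_{16} \\
0 & 0 & x_{23} & x_{24} & x_{25} & x_{26} \\
x_{13} & x_{23} & 0 & 0 & x_{35} & x_{36} \\
x_{14} & x_{24} & 0 & 0 & x_{45} & x_{46} \\
x_{15} & x_{25} & x_{35} & x_{45} & 0 & 0 \\
x_{16} & x_{26} & x_{36} & x_{46} & 0 & 0
\end{bmatrix}\!,
\quad
\Xi = \begin{bmatrix}
0&0&1&1&0&0\\
0&0&0&1&1&0\\
1&0&0&0&1&1\\
1&1&0&0&0&1\\
0&1&1&0&0&0\\
0&0&1&1&0&0
\end{bmatrix}\!.
\end{equation}
Why is $\det(X)$ an irreducible polynomial? Two observations suffice.
\begin{itemize}
\item The connected group ${\rm SO}(5)$ moves any isotropic plane to any other.
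So the zero set of $\det(X)$ is irreducible, and $\det(X)$ is a power of an irreducible polynomial.
\item The matrix $\Xi$ is the adjacency matrix of a pentagram, with the first row and column
repeated. It lies in that zero set, and $\partial \det(X)/\partial x_{16}$ equals $-4$ there.
So the exponent is one.
\end{itemize}

We show that this reasoning works for matrices and minors of all sizes. The result is a new proof
of the main theorem of El Maazouz, Sturmfels and Sverrisd\'ottir \cite[Theorem 2.5]{ESS},
restated as Theorem \ref{thm:main} below.

The proof in \cite{ESS} writes $X = YY^T$. The two fundamental theorems of invariant theory
and the Reynolds operator reduce primality to that of the ideal $\langle ZZ^T \rangle$,
where $Z$ is a generic $k \times r$ matrix. That ideal is treated with Serre's normality criterion,
by means of a vector bundle on the orthogonal Grassmannian, a dimension count for the degenerate locus,
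and a tangent space computation. A further count, modulo ${\rm O}(r)$, gives the dimension.
The same reduction appears in \cite[Theorem 3.5]{DFRS} for $k=1,r=3$, and in the work of
Conca and Welker \cite[Section 7]{CW} for zeros off the diagonal. The primality of
$\langle ZZ^T \rangle$ is also contained in the results on null cones in
\cite[Theorem 9.1]{KS} and \cite[Theorem 1.3]{HJPS}.

We need neither the reduction nor the ideal $\langle ZZ^T \rangle$.
A single triangular Jacobian matrix, at a point like $\Xi$, gives both the dimension and
generic reducedness. Beyond textbook facts, our only input is Kutz's theorem \cite{Kutz} that symmetric minors
of the expected codimension are Cohen-Macaulay. Its generic case is used in \cite{ESS} as well.
Section \ref{sec2} contains the whole proof.
Section \ref{sec3} runs it in an example and examines the hypotheses.

\section{Determinantal Varieties}
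\label{sec2}

Let $K$ be an algebraically closed field of characteristic $\neq 2$, for instance $K = \CC$.
Fix $k,n \geq 1$ and set $N = kn$. Let $X = (x_{ij})$ be the symmetric $N \times N$ matrix
whose $n$ diagonal blocks of size $k \times k$ are zero, and whose other entries are unknowns.
The polynomial ring $S = K[X]$ has
$M = \binom{N+1}{2} - n\binom{k+1}{2}$ variables. We write $I \subset S$ for the
ideal of $(r+1) \times (r+1)$ minors of $X$, and $\mathcal{V}_{k,n,r} \subset K^M$ for its zero set.

\begin{theorem} \label{thm:main}
Let $r \geq 2k+1$. Then $I$ is prime and $S/I$ is Cohen-Macaulay.
The variety $\mathcal{V}_{k,n,r}$ is irreducible, and for $r \leq N+1$ we have
\begin{equation}
\label{eq:dim}
\dim(\mathcal{V}_{k,n,r}) \,\,=\,\, n\left(kr - \binom{k+1}{2}\right) - \binom{r}{2}.
\end{equation}
\end{theorem}

The right side of (\ref{eq:dim}) equals $M-c$, where
$$ c \,\,=\,\, (N-r)(N-r+1)/2 . $$
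If $r \geq N$ then $I=0$ and the variety is $K^M$. The theorem is clear in that case, since
$c=0$ for $r \in \{N,N+1\}$. We also see that (\ref{eq:dim}) fails for $r > N+1$, so the
bound on $r$ is necessary; it is tacit in \cite{ESS}.
For the rest of this section we assume $2k+1 \leq r < N$.

Here is the result of Kutz, specialized to polynomial rings.

\begin{theorem}[Kutz \cite{Kutz}] \label{thm:kutz}
Consider any symmetric $N \times N$ matrix with entries in a polynomial ring over a field.
If its minors of size $r+1$ generate a proper ideal of height $\binom{N-r+1}{2}$, then the quotient by
that ideal is Cohen-Macaulay.
\end{theorem}

The two observations in the Introduction now become two lemmas.
The first is classical. It is the irreducibility of the orthogonal Grassmannian,
which \cite{ESS} also uses, written as a parametrization.

\begin{lemma} \label{lem:irred}
The set $\,\mathcal{V}_{k,n,r}$ is irreducible.
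\end{lemma}

\begin{proof}
Every symmetric $N \times N$ matrix over $K$ of rank $\leq r$ equals $YY^T$ for some $Y \in K^{N \times r}$.
Its diagonal blocks vanish if and only if each of the $n$ row blocks of $Y$ lies in
$\mathcal{Z} = \{ Z \in K^{k \times r} : ZZ^T = 0 \}$.
So $\mathcal{V}_{k,n,r}$ is the image of $\mathcal{Z}^n$ under a polynomial map, and it suffices
to show that $\mathcal{Z}$ is irreducible.

Let $E = \begin{bmatrix} {\rm Id}_k & \sqrt{-1}\,{\rm Id}_k & 0 \end{bmatrix} \in \mathcal{Z}$.
The row space of any $Z \in \mathcal{Z}$ is totally isotropic of dimension $\leq k$.
By Witt's extension theorem, it lies in the row space of $Eg$ for some $g \in {\rm O}(r)$.
Since $r > 2k$, the last column of $E$ is zero. We may thus negate the last row of $g$,
if needed, to get $g \in {\rm SO}(r)$.
Hence $\mathcal{Z}$ is the image of the irreducible variety $K^{k \times k} \times {\rm SO}(r)$
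under $(T,g) \mapsto TEg$.
\end{proof}

For the second lemma, set $m = \lfloor r/2 \rfloor \geq k$ and define a symmetric
$N \times N$ matrix $\Xi = (\xi_{ij})$ by
\begin{equation}
\label{eq:Xi}
\xi_{ij} \,\,=\,\, \begin{cases} \,1 & \text{if } \, i-j \equiv \pm m \pmod r, \\ \,0 & \text{otherwise.} \end{cases}
\end{equation}
For $1 \leq a \leq b \leq N-r$, let $f_{ab} \in I$ be the minor of $X$ with the consecutive rows
$a,\ldots,a+r$ and the consecutive columns $b,\ldots,b+r$. There are exactly $c$ such minors.

\begin{lemma} \label{lem:smooth}
The matrix $\,\Xi$ lies in $\mathcal{V}_{k,n,r}$, and its upper left $r \times r$ block $C$ is invertible.
The differentials of the $c$ minors $f_{ab}$ at $\,\Xi$ are linearly independent.
\end{lemma}

\begin{proof}
We have $\xi_{ij} = 0$ for $|i-j| < m$, so the diagonal blocks of $\Xi$ vanish.
Its rows and columns repeat with period $r$, so ${\rm rank}(\Xi) \leq r$.
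If $r$ is even then $C$ is a permutation matrix. If $r = 2m+1$ then $Cv=0$ says that
$v_{i+m} = -v_{i-m}$, with indices modulo $r$. This means $v_{j-1} = -v_j$ for all $j$,
which forces $v=0$ because $r$ is odd. So $C$ is invertible in both cases.

In the submatrix of $X$ that defines $f_{ab}$, subtract the first row from the last row, and then
the first column from the last column. The lower right entry becomes
\begin{equation}
\label{eq:ell}
\ell_{ab} \,\,=\,\, x_{ab} \,-\, x_{a,b+r} \,-\, x_{a+r,b} \,+\, x_{a+r,b+r}.
\end{equation}
At $\Xi$, the last row and column are now zero, and the remaining block is $C$ with its rows and
columns permuted. So the only nonzero cofactor is that of the lower right entry, and the
differential of $f_{ab}$ at $\Xi$ equals $\pm \det(C) \cdot \ell_{ab}$.

Call $|i-j|$ the {\em width} of $x_{ij}$. The entry $x_{a,b+r}$ has width $b-a+r > k$, so it is an
unknown and not one of the zeros of $X$. The other entries in (\ref{eq:ell}) have smaller width,
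except that $x_{a+r,b} = x_{a,b+r}$ when $a=b$. Thus $\ell_{ab}$ equals $-x_{a,b+r}$ or $-2x_{a,b+r}$,
plus terms of smaller width. These $c$ leading unknowns are distinct, so the forms $\ell_{ab}$ are
linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ideal $P = \sqrt{I}$ is prime by Lemma \ref{lem:irred}.
Write $X = \left[\begin{smallmatrix} A & B \\ B^T & D \end{smallmatrix}\right]$ with $A$ of size $r \times r$.
The open set $\{\det(A) \neq 0\}$ contains $\Xi$. On it, $\mathcal{V}_{k,n,r}$ is the zero set of the
symmetric matrix $D - B^TA^{-1}B$, which amounts to $c$ equations.
By Krull's height theorem, $P$ has height at most $c$.

Let $\mm \subset S$ be the maximal ideal of the point $\Xi$. By Lemma \ref{lem:smooth}, the $f_{ab}$ are part of a
regular system of parameters of $S_\mm$. Hence they generate a prime $Q \subset S_\mm$ of height $c$. In the chain
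$$ Q \,\,\subseteq\,\, I S_\mm \,\,\subseteq\,\, P S_\mm , $$
the first prime has height $c$ and the last has height at most $c$. So all three ideals are equal.

In particular, $I$ has height $c$. This proves (\ref{eq:dim}), and Theorem \ref{thm:kutz} shows that $S/I$ is
Cohen-Macaulay. Therefore $I$ has no embedded primes, so it is $P$-primary. Since $P \subseteq \mm$, we conclude
$\,I = IS_\mm \cap S = PS_\mm \cap S = P$.
\end{proof}

The degree formula in \cite[Corollary 2.6]{ESS} follows in the same way as it does there.

\begin{corollary}
For $K = \CC$, the degree of $\,\mathcal{V}_{k,n,r}$ is
$\,\prod_{j=0}^{N-r-1} \binom{N+j}{N-r-j} / \binom{2j+1}{j}$.
\end{corollary}

\begin{proof}
Symmetric $N \times N$ matrices of rank $\leq r$ form a variety of this degree and of codimension $c$,
by \cite[Proposition 12]{HT}. Our variety is a linear section of the same codimension.
By Theorem \ref{thm:kutz}, it is cut out by a regular sequence of linear forms, and this preserves the degree.
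\end{proof}

\begin{remark}
The last step in the proof of Theorem \ref{thm:main} is a standard principle: a Cohen-Macaulay scheme that is irreducible and
smooth at one point is integral; cf.~\cite[Theorem 18.15]{Eis}.
Lemma \ref{lem:smooth} says that the rank condition is transversal to the zero pattern at $\Xi$.
For off-diagonal zero patterns, such transversality is familiar as the strong Arnold property of
Colin de Verdi\`ere \cite{CdV}. The contribution of this note is the pairing of the point (\ref{eq:Xi}) with the
minors $f_{ab}$, which lets that principle be applied directly to $I$.
\end{remark}

\section{Examples and Extensions}
\label{sec3}

For $k=2,n=3,r=5$, the point (\ref{eq:Xi}) is the matrix $\Xi$ in (\ref{eq:intro}). Here $\det(C) = 2$ and
$\ell_{11} = -2x_{16}$, which explains the derivative $-4$. The next case is that of
four fields in the cosmological setting of \cite[Section 5]{ESS}.

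\begin{example}[$k=2,n=4,r=5$]
We have $M=24$ and $c=6$. With the unknown of largest width written first, the forms (\ref{eq:ell}) are
$$ \begin{matrix}
\ell_{11} = -2x_{16}, & \ell_{12} = -x_{17} - x_{26} + x_{67}, & \ell_{13} = -x_{18} - x_{36} + x_{13} + x_{68}, \\
\ell_{22} = -2x_{27}, & \ell_{23} = -x_{28} - x_{37} + x_{23}, & \ell_{33} = -2x_{38}.
\end{matrix} $$
Hence $\mathcal{V}_{2,4,5}$ has dimension $18$. Its ideal has $336$ minimal generators by
\cite[Proposition 5.1]{ESS}, but the six minors $f_{ab}$ suffice near $\Xi$.
\end{example}

Lemma \ref{lem:irred} treats each block separately, and Lemma \ref{lem:smooth} only needs the zeros of $X$ to
lie in the band $|i-j| < \lfloor r/2 \rfloor$. So the proof applies unchanged to blocks of different sizes.

\begin{corollary}
Let $X$ be the generic symmetric $N \times N$ matrix with zero diagonal blocks of sizes $k_1,\ldots,k_n$,
and let $\,2\max(k_1,\ldots,k_n) < r < N$. The minors of size $r+1$ generate a
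Cohen-Macaulay prime ideal of codimension $\binom{N-r+1}{2}$.
\end{corollary}

Neither the bound $r \geq 2k+1$ nor the hypothesis on the characteristic can be dropped.

\begin{example}[$k=1$]
For $n=3$ and $r=2$, the ideal $I$ is generated by $2x_{12}x_{13}x_{23}$.
Here Lemma \ref{lem:irred} fails. For $n=4$ and $r=3$ in characteristic two, $I$ is generated by
$(x_{12}x_{34} + x_{13}x_{24} + x_{14}x_{23})^2$. Here Lemma \ref{lem:smooth} fails.
\end{example}

\begin{remark}
In odd characteristic, the ring $K[YY^T]$ is not a direct summand of $K[Y]$ when $3 \leq r < N$,
by \cite[Theorem 1.1(c)]{HJPS}. So the splitting used in \cite{ESS} does not exist over these fields,
although Theorem \ref{thm:main} remains true.
\end{remark}

\end{document}
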